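\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathrm{Y}(1)}
\newcommand{\td}{\operatorname{td}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Generic solutions via Galois conjugates]{Generic solutions for the modular $j$ function\\ via Galois conjugates}
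\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short argument producing generic solutions of equations in the $j$ function from the modular Schanuel conjecture (without derivatives) and the modular Zilber--Pink conjecture. It replaces Eterovi\'c's argument, which relies on an incorrect uniformity statement. For $j$ on $\C\setminus\R$ we obtain his theorem in full, with solutions supplied by a theorem of Aslanyan. For $j$ on the upper half-plane we obtain it outside an explicit class of varieties. On that class we need an additional hypothesis, for instance a uniform bound on isogenies.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from Zariski dense to generic solutions of equations in the modular $j$ function. A \emph{solution} of a variety $V\subseteq\C^{2n}$ is a point of $V$ of the form $(\bz,j(\bz))$ with $\bz\in\HH^n$. The variety \emph{satisfies (EC)} if its solutions are Zariski dense. A point is \emph{generic} over a field of definition $K$ if its transcendence degree over $K$ is $\dim V$.

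Generic solutions on plane curves were found by Eterovi\'c and Herrero \cite{EH} under a Schanuel-type conjecture, and by Aslanyan, Eterovi\'c and Kirby \cite{AEK} unconditionally for sufficiently general curves. In any dimension, the main theorem of Eterovi\'c \cite[Theorem 1.1]{E} asserts the following.
\begin{quote}
\textbf{(E)} Assume the modular Schanuel conjecture with derivatives and the modular Zilber--Pink conjecture (MZP). If a broad and free variety, defined over a finitely generated field $K$, satisfies (EC), then it has a solution generic over $K$.
\end{quote}
Aslanyan \cite{A} recently proved that broad and free varieties always have Zariski dense solutions once $j$ is extended to $\C\setminus\R$ by $j(-z)=j(z)$, and he invokes (E) to get generic ones. We know of no argument for (E) besides the original, and that argument rests on a corollary whose conclusion is false (Remark \ref{rem:gap}).

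We give a different and much shorter argument, which needs only the modular Schanuel conjecture without derivatives (MSC). It isolates a single obstruction. Roughly, a \emph{ruling} of $V$ is an identity $X_b=\gamma X_a$ on $V$ in which the M\"obius transformation $\gamma$ varies algebraically with the $j$-coordinates (see \S\ref{subsec:free}). A variety has finitely many rulings. It has none if it is strongly broad, if it projects dominantly to the last $n$ coordinates, or if it is a product of subvarieties of the two factors $\C^n$.

\begin{thm}\label{thm:main}
Assume MSC and MZP. Let $V\subseteq\C^{2n}$ be an irreducible free variety defined over a finitely generated field $K$. Suppose that the solutions at which no ruling takes a value in $\PGL(\Q)$ are Zariski dense in $V$. (If $V$ has no rulings, this is just (EC).) Then $V$ has a solution generic over $K$.
\end{thm}

Because $j$ is undefined on $\R$, the hypothesis follows from density of solutions on one auxiliary variety. Aslanyan's theorem then gives the whole of (E) for the extended function.

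\begin{thm}\label{thm:extended}
Assume MSC and MZP. Every irreducible broad and free variety $V\subseteq\C^{2n}$ defined over a finitely generated field $K$ contains a point $(\bz,j(\bz))$, with $\bz\in(\C\setminus\R)^n$, that is generic over $K$.
\end{thm}

The obstruction also disappears if isogenies are uniformly bounded.

\begin{thm}\label{thm:isog}
Assume MSC, MZP and Conjecture \ref{conj:isog}. Every free variety defined over a finitely generated field $K$ and satisfying (EC) has a solution generic over $K$.
\end{thm}

These results fall short of the literal statement (E) in one respect. If $V$ has a ruling and we assume only the hypotheses of (E), then Theorem \ref{thm:extended} gives a generic point, but \emph{we do not prove that all its coordinates $z_a$ can be taken in the upper half-plane}. Example \ref{ex:ruled} shows the Diophantine question that is left. In view of Remark \ref{rem:gap}, we regard this case of (E) as open.

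\subsection{Summary of the proof of Theorem \ref{thm:main}}
There are two steps.
\begin{enumerate}[(a)]
\item We enlarge $K$ so as to minimise a predimension. MSC then holds over the larger field, so a solution can lose transcendence degree only by satisfying modular relations.
\item A modular relation comes with a M\"obius relation over $\Q$, which all Galois conjugates of the solution share. Several conjugates, placed side by side, therefore form an atypical point of one fixed variety. MZP excludes this unless there is a relation among coordinates of bounded degree, and such relations give a ruling.
\end{enumerate}
We need no $j$-derivations, differential existential closedness, hyperplane sections or separate treatment of curves, and we quote no uniform or weak form of Zilber--Pink. Besides the two conjectures, the inputs are two classical finiteness theorems and, when $\dim V>n$, the Ax--Schanuel theorem.

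\subsection{Sources of the method}
The plan of turning a non-generic solution into an atypical intersection comes from Kirby and Zilber \cite{KZ} for $\exp$ and from \cite{E} for $j$. (Bays \cite{Ba} studies the exponential problem without Zilber--Pink.) Minimising a predimension is Hrushovski's device, used in this subject in \cite{Z05,BK,AEK}. Lemma \ref{lem:zp} follows the stratification in \cite[Theorem 11.4]{BK}. Fibre powers are a known way to draw uniformity from Zilber--Pink \cite{Z02,St,P}; here we apply them to the conjugates of a single point. Lemma \ref{lem:finite} plays the same role as its counterpart in \cite[\S7]{EH}. The auxiliary variety in \S\ref{subsec:extended} is a form of the Rabinowitsch trick, and the domain of $j$ is used to impose inequalities in \cite[\S1.3]{A}.

\subsection{Structure of the paper}
\begin{enumerate}
\item[\S2:] Notation, and the facts and conjectures about $j$ that we use.
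\item[\S3:] Rulings, and step (b).
\item[\S4:] Step (a), and the proofs of the three theorems.
\end{enumerate}

\section{Background}

\subsection{Basic notation}
Fields of definition are subfields of $\C$, and $\overline F$ is the algebraic closure of $F$. We write $\td_F(\bu)$ for the transcendence degree of $F(\bu)$ over $F$. The degree of a transcendental element is $\infty$. The subtuple of $\by$ with indices in $I$ is $\by_I$, and $\dim_p$ is local dimension at $p$. We view $\C^{2n}$ as $\C^n\times\Y^n$, with coordinates $X_1,\dots,X_n,Y_1,\dots,Y_n$. The graph of $j$ on $\HH^n$ is $\mathrm E_j^n$. For a $2\times2$ matrix $g$, the equation $X_b=gX_a$ is read with its denominator cleared.

\subsection{Modular polynomials and special points}
We refer to \cite{L} for the basic facts. Let $G=\mathrm{GL}_2^+(\Q)$ and let $\Phi_N$ be the modular polynomials. We have $z'\in Gz$ if and only if $\Phi_N(j(z),j(z'))=0$ for some $N$, and then $j(z)$ and $j(z')$ are called \emph{isogenous}. The value $j(z)$ is \emph{special} if $z$ is fixed by a non-scalar element of $G$. The special values are the roots of the non-zero polynomials $\Phi_N(Y,Y)$, $N\geq2$.

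A \emph{modular relation of level $N$} is an equation $\Phi_N(Y_a,Y_b)=0$ with $a\neq b$ or $N\geq2$. A \emph{special subvariety} of $\Y^\ell$ is an irreducible component of a set defined by modular relations.

\begin{defn}
A tuple $\by\in\Y^\ell$ is \emph{$B$-independent} if it satisfies no modular relation of level at most $B$. We let $r(\by)$ be the number of coordinates of $\by$ that are special or isogenous to an earlier coordinate.
\end{defn}

Thus $\ell-r(\by)$ counts the isogeny classes of non-special coordinates. So $r(\by)$ is unchanged by reordering and by field embeddings, and it is the codimension of the smallest special subvariety containing $\by$.

\begin{lem}\label{lem:finite}
Let $F$ be finitely generated and $d\geq1$. Only finitely many numbers of degree at most $d$ over $F$ are special, and only finitely many are isogenous to a given non-special $w\in F$.
\end{lem}

\begin{proof}
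Since $F\cap\overline\Q$ is a number field, the special values in question have bounded degree over $\Q$. That degree is the class number of an imaginary quadratic order, which tends to infinity with the absolute value of the discriminant \cite{H}.

Take an elliptic curve over $\Q(w)$ with invariant $w$. The action of $\mathrm{Gal}(\overline F/F)$ on its torsion has image of finite index $\iota$ in $\mathrm{GL}_2(\widehat{\mathbb Z})$, by \cite{Se} if $w$ is algebraic and by \cite[Chapter 6]{L} otherwise. The roots of $\Phi_N(w,Y)$ correspond bijectively to the cyclic subgroups of order $N$. There are at least $N$ of these, and $\mathrm{GL}_2(\widehat{\mathbb Z})$ permutes them transitively. So each root has degree at least $N/\iota$ over $F$.
\end{proof}

The next statement is a well-known open problem about points of bounded degree on $X_0(N)$ (see e.g.\ \cite{Bo}). It is used only in Theorem \ref{thm:isog}.

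\begin{conj}\label{conj:isog}
For each $d$, only finitely many $\Phi_N$ vanish at a pair of non-special numbers of degree at most $d$ over $\Q$.
\end{conj}

\subsection{The modular Schanuel conjecture}
For $\bz\in\HH^\ell$ define the predimension
\[\delta(\bz):=\td_\Q(\bz,j(\bz))+r(j(\bz))-\ell .\]

\begin{conj}[MSC]
We have $\delta(\bz)\geq0$ for all $\bz$.
\end{conj}

This is \cite[Conjecture 2.2]{E}, and it is implied by the version with derivatives. Its functional analogue is known.

\begin{thm}[Ax--Schanuel, {\cite[Theorem 1.1]{PT}}]\label{thm:as}
Let $A\subseteq\mathrm E_j^\ell$ be an irreducible analytic set on which no $Y_a$ is constant and no modular relation holds identically. Then the Zariski closure of $A$ has dimension at least $\ell+\dim A$.
\end{thm}

\section{Existential Closedness and the Zilber--Pink Conjecture}

\subsection{Broad, free and ruled varieties}\label{subsec:free}
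Let $V\subseteq\C^n\times\Y^n$ be irreducible. For non-empty $I\subseteq\{1,\dots,n\}$, let $\Pr_I$ be the projection to the coordinates $(X_I,Y_I)$. We call $V$ \emph{broad} if $\dim\Pr_I(V)\geq|I|$ for all $I$, and \emph{strongly broad} if all these inequalities are strict. We call $V$ \emph{free} if no coordinate is constant on $V$, no modular relation holds on $V$, and no equation $X_b=gX_a$ with $a\neq b$ and $g\in\mathrm{GL}_2(\Q)$ holds on $V$. For varieties satisfying (EC) this agrees with the definition in \cite{E}. A reducible variety is free if its components are.

\begin{defn}
A \emph{ruling} of $V$ is a non-constant rational map $\gamma:V\dashrightarrow\PGL(\C)$ for which there are a set $I$ and distinct $a,b\in I$ such that
\begin{enumerate}[(i)]
\item $\dim\Pr_I(V)\leq|I|$;
\item the ratios of the entries of $\gamma$ are algebraic over the subfield $\C(Y_I)$ of $\C(V)$, while $X_a$ is not;
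\item $X_b=\gamma X_a$ on $V$.
\end{enumerate}
\end{defn}

By (ii) and (iii), the triple $(I,a,b)$ determines $\gamma$. So there are finitely many rulings, and they are defined over every field of definition of $V$. Condition (i) fails if $V$ is strongly broad. Conditions (i) and (ii) are incompatible if $V$ dominates $\Y^n$. If $V$ is a product of subvarieties of $\C^n$ and $\Y^n$, then (ii) and (iii) force $\gamma$ to be constant.

\begin{ex}\label{ex:ruled}
Let $u$ be a non-constant rational function on an irreducible surface $S\subset\Y^4$. Let $V$ be the closure of the set of points
\[(x,\ u(\by)x,\ x',\ u(\by)x',\ \by),\qquad x,x'\in\C,\quad \by\in S.\]
Multiplication by $u$ is a ruling of $V$. Suppose that $u(\by)$ is a positive integer $N$ and that $\Phi_N(y_1,y_2)=\Phi_N(y_3,y_4)=0$. Then there are non-generic solutions above $\by$. Two modular relations on a surface are not an unlikely intersection, and we do not know how to deduce from MSC and MZP that such $\by$ are not Zariski dense when $V$ is free.
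\end{ex}

The following result is used only in Theorem \ref{thm:extended}.

\begin{thm}[{\cite[Corollary 1.2]{A}}]\label{thm:mec}
In an irreducible broad and free variety, the points $(\bz,j(\bz))$ with $\bz\in(\C\setminus\R)^n$ are Zariski dense.
\end{thm}

\subsection{Atypical intersections}
An \emph{atypical component} of a variety $W\subseteq\Y^\ell$ is an irreducible component $C$ of $W\cap T$, for some special $T$, with $\dim C>\dim W-\operatorname{codim}T$. Such a $T$ is necessarily proper.

\begin{conj}[MZP]
For all $\ell$, each complex subvariety of $\Y^\ell$ has finitely many maximal atypical components.
\end{conj}

\begin{lem}\label{lem:zp}
Assume MZP. Let $D\subseteq\C^{h}\times\Y^\ell$ be a constructible set defined over $K$. There is $L$ such that every $(\bu,\by)\in D$ with $\by$ $L$-independent satisfies
\[\td_K(\bu,\by)+r(\by)\leq\dim D.\]
\end{lem}

\begin{proof}
By partitioning $D$ over $\overline K$, we may assume that it is irreducible and locally closed, and that all non-empty fibres of $D\to\Y^\ell$ have the same dimension $f$. The closure $W$ of the image has dimension $\dim D-f$. Let $T$ be the smallest special subvariety containing $\by$, and let $C$ be a component of $W\cap T$ through $\by$. As $C$ is defined over $\overline K$, we have $\td_K(\bu,\by)\leq f+\dim C$. So if the inequality fails, then $\dim C>\dim W-r(\by)$, and $C$ is atypical. By MZP, the atypical components of $W$ lie in finitely many proper special subvarieties. Choose $L$ so that each of these satisfies a modular relation of level at most $L$.
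\end{proof}

\begin{remark}\label{rem:gap}
According to \cite[Corollary 3.15]{E}, MZP provides, for any family $(U_q)$ of subvarieties of $\C^n\times\Y^n$, finitely many proper special subvarieties $T_0$ such that the sets $\C^n\times T_0$ contain all atypical components of all intersections $U_q\cap(\C^n\times T)$ with $T$ special. This conclusion is false. Consider the lines
\[U_q=\{X_1=Y_1,\ X_2=Y_2,\ X_2=X_1+q\}\subset\C^2\times\Y^2 .\]
For any special point $T=\{(w_1,w_2)\}$, the line $U_{w_2-w_1}$ meets $\C^2\times T$, although the expected dimension is $-1$. Special points are Zariski dense in $\Y^2$, so no finite list of $T_0$ suffices.

The $U_q$ are M\"obius slices of a broad and free variety, which is the kind of family to which the corollary is applied at the end of the proof of (E). The error arises in \cite[Corollary 3.14]{E}; it does not affect Pila's uniformity theorem \cite[\S24.2]{P}, which is quoted there.
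\end{remark}

\subsection{Zilber--Pink in families}
A correct statement for families is obtained by discounting the relations among those coordinates that lie in the field of the parameter.

\begin{prop}\label{prop:family}
Assume MZP. Let $Z\subseteq\C^e\times\C^n\times\Y^\ell$ be Zariski closed and defined over $K$, with fibres $Z_\bq$ for $\bq\in\C^e$. There is $B$ with the following property. Let $K'\supseteq K$ be a finitely generated field, $\bq\in(K')^e$, $p=(\bx,\by)\in Z_\bq$ and $I\subseteq\{1,\dots,\ell\}$. Suppose that $\by$ is $B$-independent, that $y_a\in K'$ for $a\in I$, and that $[K'(y_a):K']>B$ for $a\notin I$. Then
\[\td_{K'}(p)+r(\by)-r(\by_I)\leq\dim_pZ_\bq .\]
\end{prop}

\begin{proof}
There are finitely many possibilities for $I$ and for $d=\dim_pZ_\bq$, so we fix both. Put $k=e+1$. Let $D$ be the set of all $(\bq',p_1,\dots,p_k)$ such that each $p_i$ lies in $Z_{\bq'}$, each $\dim_{p_i}Z_{\bq'}$ is at most $d$, and all the $p_i$ have the same $Y_I$-coordinates. By semicontinuity of fibre dimension, $D$ is constructible and defined over $K$. Moreover $\dim D\leq e+kd$. We list the shared coordinates only once, so that the modular part of a point of $D$ lies in $\Y^{|I|+k(\ell-|I|)}$. Let $L$ be given by Lemma \ref{lem:zp} for $D$, and put
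\[M=k\ell\sum_{N\leq L}\deg\Phi_N,\qquad B=\max(L,\ell M).\]

Given $p$ as in the statement, we choose conjugates $p_1,\dots,p_k$ of $p$ over $K'$ one at a time. At step $i$, let $S$ be the set of roots of the polynomials $\Phi_N(w,Y)$, where $N\leq L$ and $w$ is a $Y$-coordinate of one of $p_1,\dots,p_{i-1}$. Then $|S|\leq M$. Take a finite Galois extension $K''/K'$ containing those $y_a$, $a\notin I$, that are algebraic over $K'$. Each of them has more than $\ell M$ conjugates, so the proportion of $\sigma\in\mathrm{Gal}(K''/K')$ sending it into $S$ is less than $1/\ell$. Hence some $\sigma$ sends none of them into $S$.

Extend $\sigma$ to an embedding $K''(p)\to\C$ that sends a transcendence basis over $K''$ to numbers algebraically independent over $K'(p_1,\dots,p_{i-1})$, and put $p_i=\sigma(p)$. If $y_a$ is transcendental over $K'$, then $\sigma(y_a)$ is transcendental over $K'(p_1,\dots,p_{i-1})$, so it also avoids $S$.

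Now $(\bq,p_1,\dots,p_k)$ lies in $D$ and has transcendence degree $k\td_{K'}(p)$ over $K'$. Its modular part $\by^*$ is $L$-independent: relations within one $p_i$ are excluded because $B\geq L$, and the others by the choice of the $\sigma$'s. List the shared coordinates first. Each $p_i$ then adds at least $r(\by)-r(\by_I)$ coordinates that are special or isogenous to an earlier one, so $r(\by^*)\geq k(r(\by)-r(\by_I))$. Lemma \ref{lem:zp} gives
\[k\bigl(\td_{K'}(p)+r(\by)-r(\by_I)\bigr)\leq e+kd<k(d+1).\qedhere\]
\end{proof}

\section{Strong Existential Closedness}

Throughout this section we assume MSC and MZP, and $V\subseteq\C^n\times\Y^n$ is an irreducible free variety defined over a finitely generated field $K$.

\subsection{Choice of the base field}

\begin{lem}\label{lem:base}
There is $\bt\in\HH^m$, for some $m\geq0$, such that $r(j(\bt))=0$ and the field $F=K(\bt,j(\bt))$ satisfies
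\begin{equation}\label{eq:msc}
\td_F(\bz,j(\bz))+r(j(\bz),j(\bt))\geq\ell\qquad\text{for all $\ell$ and all }\bz\in\HH^\ell .
\end{equation}
\end{lem}

\begin{proof}
As $j$ is surjective, there are tuples $\bt$ with $K\subseteq\overline{\Q(\bt,j(\bt))}$. By MSC we can choose one with $\delta(\bt)$ minimal. Deleting an entry whose $j$-value is special or isogenous to an earlier one changes neither this algebraic closure nor $\delta$. So we may assume $r(j(\bt))=0$. Then \eqref{eq:msc} is the inequality $\delta(\bz,\bt)\geq\delta(\bt)$.
\end{proof}

We fix $\bt$ and $F$ from now on. A point generic over $F$ is also generic over $K$. When $\dim V=n$, one can simply take $p=p^0$ in the next lemma.

\begin{lem}\label{lem:move}
For every solution $p^0$ of $V$ there is a solution $p=(\bz,j(\bz))$ of $V$ such that every polynomial over $\overline F$ vanishing at $p$ vanishes at $p^0$, and
\begin{equation}\label{eq:big}
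\td_F(p)+r(j(\bz),j(\bt))\geq\dim V .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be an irreducible component through $p^0$ of the analytic set $V\cap\mathrm E_j^n$. Then $\dim A\geq\dim V-n$. Let $J$ be the set of $a$ for which $X_a$ is constant on $A$, and let $F_1$ be generated over $F$ by the values of $X_J$ and $Y_J$ on $A$. Since $\overline{F_1}$ is countable, Baire's theorem gives $p=(\bz,j(\bz))\in A$ such that every polynomial over $\overline{F_1}$ vanishing at $p$ vanishes on $A$.

Let $J'$ be a set of indices outside $J$ that represents each $G$-orbit of the $z_a$, $a\notin J$, exactly once. Any relation $z_b=gz_a$ with $g\in G$ holds throughout $A$, so $\Pr_{J'}$ maps $A$ isomorphically onto its image. Theorem \ref{thm:as} applies to that image and gives the first inequality below. The second is \eqref{eq:msc}, and the third follows from the definition of $r$:
\begin{align*}
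\td_{F_1}(p)&\geq|J'|+\dim V-n,\\
\td_F(\bz_J,j(\bz_J))&\geq|J|-r(j(\bz_J),j(\bt)),\\
r(j(\bz),j(\bt))&\geq r(j(\bz_J),j(\bt))+n-|J|-|J'|.
\end{align*}
Their sum is \eqref{eq:big}.
\end{proof}

\subsection{Non-generic solutions}\label{subsec:nongeneric}
Suppose that $V$ has a Zariski dense set $\mathcal S$ of solutions, but no solution generic over $F$. Enumerate the proper subvarieties of $V$ defined over $\overline F$. Choose $p^0_\nu\in\mathcal S$ outside the first $\nu$ of them, and let $p_\nu$ be given by Lemma \ref{lem:move}. Then
\begin{equation}\label{eq:escape}
\text{each proper $\overline F$-subvariety of $V$ contains $p_\nu$ for only finitely many $\nu$.}
\end{equation}
We write $p=p_\nu=(\bz,j(\bz))$, usually omitting $\nu$. Since $V$ is free and $r(j(\bt))=0$, no modular relation holds identically on $V\times\{j(\bt)\}$. Thus, by \eqref{eq:escape},
\begin{equation}\label{eq:indep}
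\text{for each $B$, the tuple $(j(\bz),j(\bt))$ is $B$-independent for large $\nu$.}
\end{equation}

Pass to a subsequence along which each degree $[F(j(z_a)):F]$ is either bounded or tends to infinity. Let $I\subseteq\{1,\dots,n\}$ index the bounded ones, and put $\bc=j(\bz_I)$. For $1\leq i\leq m$, let both $z_{n+i}$ and $X_{n+i}$ stand for the constant $t_i$.

\begin{prop}\label{prop:key}
The following hold for large $\nu$.
\begin{enumerate}[(a)]
\item No coordinate of $\bc$ is special or isogenous to some $j(t_i)$.
\item If $z_b=gz_a$ with $g\in G$ and $a,b\leq n+m$, then
\[\dim_p\bigl(V\cap\{Y_I=\bc,\ X_b=gX_a\}\bigr)\geq\dim V-r(\bc).\]
\item There are distinct $a,b\in I$ with $z_b\in Gz_a$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:finite} there are only finitely many values to avoid. They lie in $\overline F$ and no coordinate is constant on $V$, so \eqref{eq:escape} applies.

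(b) Fix $a$ and $b$. The varieties $(V\cap\{Y_I=\bc,\ X_b=gX_a\})\times\{j(\bt)\}$ belong to one family defined over $F$, with parameter $\bq=(\bc,g)\in\C^{|I|+4}$. Apply Proposition \ref{prop:family} with $K'=F(\bc)$ and the index set $I\cup\{n+1,\dots,n+m\}$. Its hypotheses hold for large $\nu$, by \eqref{eq:indep} and because $[F(\bc):F]$ is bounded. So the local dimension is at least
\[\td_F(p)+r(j(\bz),j(\bt))-r(\bc,j(\bt)).\]
By (a) the last term equals $r(\bc)$. Now use \eqref{eq:big}.

(c) As $p$ is not generic, \eqref{eq:big} gives $r(j(\bz),j(\bt))\geq1$. So there is a relation $z_b=gz_a$ with $g\in G$, where $a\neq b$ or $g$ is non-scalar. Since $r(j(\bt))=0$, we may take $a\leq n$. By freeness this relation does not hold on all of $V$ (if $b=a$ or $b>n$, it would make $X_a$ constant). Hence (b) gives $r(\bc)\geq1$, and the claim follows from (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
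Suppose that there is no generic solution. Apply \S\ref{subsec:nongeneric} to the set $\mathcal S$ of solutions at which every ruling is defined and has its value outside $\PGL(\Q)$. Rulings are defined over $F$, and equations over $F$ pass from $p_\nu$ to $p_\nu^0$, so $p_\nu\in\mathcal S$ as well. We will construct a ruling that contradicts this.

Let $s$ be the dimension of the image of $V$ under $Y_I$. Lemma \ref{lem:zp} for this image, together with \eqref{eq:indep}, gives $r(\bc)\leq s$ for large $\nu$. Let $U\subseteq V$ be a smooth dense open set, defined over $F$, on which $Y_I$ and $\Pr_I$ have constant rank. Through each $v\in U$ passes a unique irreducible component $C_v$ of a fibre of $Y_I$, and
\[\dim C_v=\dim V-s,\qquad\dim\Pr\nolimits_I(C_v)=\dim\Pr\nolimits_I(V)-s .\]
For large $\nu$ we have $p\in U$. Parts (b) and (c) of Proposition \ref{prop:key} then force $r(\bc)=s$, and show that every relation $z_b=gz_a$ with $g\in G$ holds on the whole of $C_p$. The $z_a$ with $a\in I$ fall into $|I|-s$ orbits, so $\dim\Pr_I(C_p)\leq|I|-s$. Therefore $\dim\Pr_I(V)\leq|I|$.

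After passing to a subsequence, there are fixed distinct $a,b\in I$ with $z_b=g_\nu z_a$ and $g_\nu\in G$. By Proposition \ref{prop:key}(a) and \eqref{eq:msc}, we have $\td_F(z_a,j(z_a))\geq1$. Since $j(z_a)\in\overline F$, this gives $z_a\notin\overline F$. But $C_p$ is defined over $\overline F$, so $X_a$ is not constant on $C_p$.

Consider the pairs $(v,g)\in U\times\PGL(\C)$ such that $X_a$ is non-constant on $C_v$ and $X_b=gX_a$ holds on $C_v$. Both are conditions on local fibre dimensions, so these pairs form a constructible set defined over $F$. This set is the graph of a function, because $v$ determines $g$. Its domain contains $p_\nu$ for large $\nu$, and so is dense by \eqref{eq:escape}. Hence the function agrees with a rational map $\gamma$ on a dense open set defined over $F$, and $\gamma(p_\nu)=g_\nu$ for large $\nu$.

On a general $C_v$ the map $\gamma$ is constant and $X_a$ is not. So $\gamma$ is algebraic over $\C(Y_I)$ and $X_a$ is not. Also $X_b=\gamma X_a$ on $V$, and $\gamma$ is non-constant because $V$ is free and $g_\nu\in G$. Thus $\gamma$ is a ruling with $\gamma(p_\nu)\in\PGL(\Q)$, contradicting $p_\nu\in\mathcal S$. \qed

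\subsection{Proof of Theorem \ref{thm:extended}}\label{subsec:extended}
For each ruling of $V$ choose a non-constant ratio of two of its entries. Call these functions $u_1,\dots,u_h$. Let $V'\subseteq\C^{2(n+h)}$ be the closure of the set obtained from $V$ by adding coordinates
\[X_{n+i}=u_i+\lambda_i,\qquad Y_{n+i}\ \text{arbitrary}\qquad(1\leq i\leq h),\]
where the $\lambda_i$ are real constants. Then $V'$ is irreducible. It is broad because $V$ is broad and the $Y_{n+i}$ are unconstrained. It is free if each $\lambda_i$ in turn is chosen outside a countable set.

Apply Theorem \ref{thm:mec} to $V'$ and project to $V$. We get a Zariski dense set of points $(\bz,j(\bz))\in V$ at which no $z_a$ and no $u_i$ is real. For some signs $\varepsilon_a=\pm1$, those with $\varepsilon_az_a\in\HH$ for all $a$ are still dense. The change of variables $X_a\mapsto\varepsilon_aX_a$ preserves freeness and the graph of the extended $j$, and it alters the entries of the rulings only by signs. So Theorem \ref{thm:main} applies to the image of $V$. Changing the signs back gives the required point. \qed

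\subsection{Proof of Theorem \ref{thm:isog}}
Freeness and (EC) pass to a component of largest dimension. After a finite extension of $K$, we may therefore take $V$ irreducible. Suppose that there is no generic solution, and apply \S\ref{subsec:nongeneric} to the set of all solutions. By Proposition \ref{prop:key} and \eqref{eq:indep}, there are non-special $w,w'\in F(\bc)$ with $\Phi_N(w,w')=0$, where $N\to\infty$ with $\nu$.

Let $\bu$ be a transcendence basis of $F$ over $\Q$, and let $d$ bound the degrees $[F(\bc):\Q(\bu)]$. If $w$ is algebraic, then $w$ and $w'$ have degree at most $d$ over $\Q$. Otherwise, specialising $\bu$ to rational tuples yields infinitely many points of degree at most $d$ on the curve $\Phi_N=0$, and by Lemma \ref{lem:finite} one of them has non-special coordinates. In both cases we contradict Conjecture \ref{conj:isog} once $N$ is large. \qed

\begin{thebibliography}{AEK23}

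\bibitem[Asl26]{A} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409 (2026).

\bibitem[AEK23]{AEK} V. Aslanyan, S. Eterovi\'c and J. Kirby, \emph{A closure operator respecting the modular $j$-function}, Israel J. Math. 253 (2023), 321--357.

\bibitem[Bay26]{Ba} M. Bays, \emph{SEAC from EAC modulo Schanuel: reduction to algebraic exponentials}, arXiv:2610.27963 (2026).

\bibitem[BK18]{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018), 493--549.

\bibitem[Bou26]{Bo} A. Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354 (2026).

\bibitem[Ete22]{E} S. Eterovi\'c, \emph{Generic solutions of equations involving the modular $j$ function}, arXiv:2209.12192.

\bibitem[EH21]{EH} S. Eterovi\'c and S. Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. 374 (2021), 3971--3998.

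\bibitem[Hei34]{H} H. Heilbronn, \emph{On the class-number in imaginary quadratic fields}, Quart. J. Math. 5 (1934), 150--160.

\bibitem[KZ14]{KZ} J. Kirby and B. Zilber, \emph{Exponentially closed fields and the conjecture on intersections with tori}, Ann. Pure Appl. Logic 165 (2014), 1680--1706.

\bibitem[Lan87]{L} S. Lang, \emph{Elliptic Functions}, 2nd ed., Springer, 1987.

\bibitem[Pil22]{P} J. Pila, \emph{Point-Counting and the Zilber--Pink Conjecture}, Cambridge University Press, 2022.

\bibitem[PT16]{PT} J. Pila and J. Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. 165 (2016), 2587--2605.

\bibitem[Ser72]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[Sto19]{St} M. Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. 21 (2019), 923--956.

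\bibitem[Zil02]{Z02} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002), 27--44.

\bibitem[Zil05]{Z05} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005), 67--95.

\end{thebibliography}

\end{document}
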